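\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\coker}{coker}

\title{Hodge diamonds of compact complex manifolds and Hopf surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

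\begin{abstract}
The Hodge numbers of a compact complex manifold are subject to Serre duality. We prove that in every dimension $n\geq 3$ a positive proportion of the arrays with this symmetry are Hodge diamonds of connected compact complex manifolds. It follows that Serre duality accounts for all polynomial relations and congruences between Hodge numbers, which is false for surfaces. The manifolds are built from finite quotients of twistor families of tori, by inserting Hopf surfaces and blowing up. We also determine the polynomials in the Hodge numbers that are bimeromorphic invariants.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the construction problem for Hodge numbers, without the K\"ahler assumption. The Hodge numbers $h^{p,q}(X)=\dim H^q(X,\Omega^p_X)$ of a connected compact complex manifold of dimension $n$ satisfy
\begin{equation}\label{eqn:serre}
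h^{0,0}=1,\qquad h^{p,q}=h^{n-p,n-q}.
\end{equation}
If $X$ is K\"ahler, then also $h^{p,q}=h^{q,p}$. The construction problem asks which arrays of integers occur, see \cite{Sim,Sch}.

For K\"ahler manifolds, Kotschick and Schreieder \cite{KS} showed that these symmetries generate all linear relations. Paulsen and Schreieder \cite{PS} proved that every array with these symmetries occurs modulo any given integer. This excludes further polynomial relations, and answers a question of Koll\'ar. For projective varieties in positive characteristic, where Hodge symmetry fails, the corresponding theorems are due to van Dobben de Bruyn \cite{vD} and to van Dobben de Bruyn and Paulsen \cite{vDP}.

For arbitrary compact complex manifolds, Stelzig \cite{St} proved that there are no unexpected linear relations or linear congruences. To our knowledge the polynomial problem has remained open in every dimension $n\geq3$. It does not reduce to the linear one. Indeed, by Kodaira's work every compact complex surface satisfies
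\begin{equation}\label{eqn:kodaira}
(h^{0,1}-h^{1,0})(h^{0,1}-h^{1,0}-1)=0,
\end{equation}
see \cite[Section IV.2]{BHPV}. We show that nothing of this kind happens in higher dimension. In fact we realize a whole cone of diamonds exactly, and not only modulo an integer.

\smallskip

Write $h(X)=\sum h^{p,q}(X)x^py^q$. The integer arrays satisfying \eqref{eqn:serre} correspond to the polynomials $1+P+(xy)^n$, where $P$ runs through the lattice
$$
V_n=\big\{P\in\Z[x,y]\ |\ P(x,y)=(xy)^nP(x^{-1},y^{-1}),\ P(0,0)=0\big\}.
$$

\begin{introthm}\label{thm:cone}
Let $n\geq3$. There is a non-empty open convex cone $\mathcal C\subset V_n\otimes\R$ such that, for all but finitely many $P\in\mathcal C\cap V_n$, some connected compact complex manifold $X$ of dimension $n$ has $h(X)=1+P+(xy)^n$.
\end{introthm}

Thus the Hodge diamonds have positive lower density among the arrays of non-negative integers satisfying \eqref{eqn:serre}. We do not describe the set of all diamonds, but Theorem \ref{thm:cone} is enough to settle the question of universal relations.

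\begin{introthm}\label{thm:relations}
Let $n\geq3$.
\begin{enumerate}[(a)]
\item For any $m\geq2$, every integer array satisfying \eqref{eqn:serre} is congruent modulo $m$ to the Hodge diamond of a connected compact complex manifold of dimension $n$.
\item A polynomial that vanishes on the Hodge numbers of all such manifolds belongs to the ideal generated by the relations \eqref{eqn:serre}.
\end{enumerate}
\end{introthm}

Both statements are obvious for curves, and by \eqref{eqn:kodaira} both fail for surfaces. So $n=2$ is the only exceptional dimension.

The numbers $h^{p,0}$, $h^{0,q}$ and their Serre duals are called \emph{outer}, and the remaining ones \emph{inner}. The next result extends to polynomials the description of linear bimeromorphic invariants in \cite{St}.

\begin{introthm}\label{thm:bim}
Let $n\geq 3$. A polynomial in the Hodge numbers is a bimeromorphic invariant of connected compact complex $n$-folds if and only if, modulo \eqref{eqn:serre}, it involves only the outer Hodge numbers.
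\end{introthm}

As in \cite{PS,vDP}, we first prescribe the outer numbers and then correct the inner ones by blowing up. Both steps need new constructions. In those papers the outer numbers are adjusted by taking hypersurfaces, whereas a non-K\"ahler manifold may have very few divisors. Moreover, blow-ups along K\"ahler centers never change the differences $h^{p,q}-h^{q,p}$, and a non-K\"ahler manifold cannot be embedded in an exceptional projective space.

For the first step we start from the torus fibrations of Blanchard, Atiyah and Sommese \cite{Bl,At,So}, and divide them by a product of cyclic groups of order $6$. In a suitable range the outer numbers of the quotient are affine functions of the branch data, and they take the values of all lattice points in a cone. For the second step we introduce Hopf surfaces by a local surgery which preserves the outer numbers.

\medskip

Section \ref{sec:basics} collects notation and known facts. The outer Hodge numbers are treated in Section \ref{sec:outer}, and the inner ones in Section \ref{sec:inner}. Theorems \ref{thm:cone}, \ref{thm:relations} and \ref{thm:bim} are proved in Section \ref{sec:geography}.

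\section{Basics}\label{sec:basics}

Manifolds are assumed connected. The norm $|\cdot|$ of a vector or of a polynomial is the largest absolute value of its coefficients.

\subsection{Formal diamonds}

For $r\in\Z$ set
$$
\cH_r=\{P\in\Z[x,y]\ |\ P(x,y)=(xy)^rP(x^{-1},y^{-1})\},\qquad
\cK_r=\{P\in\cH_r\ |\ P=P^t\},
$$
where $P^t(x,y)=P(y,x)$. Both groups vanish for $r<0$. For $P=\sum h^{p,q}x^py^q\in\cH_n$ we put
$$
\out(P)=(h^{1,0},\ldots,h^{n,0},h^{0,1},\ldots,h^{0,n-1})\in\Z^{2n-1},
$$
and we abbreviate $\out(X)=\out(h(X))$. Since $h^{0,n}=h^{n,0}$, the map $\out:V_n\to\Z^{2n-1}$ is onto with kernel $xy\,\cH_{n-2}$.

\begin{ex}
Let $\lambda\in\C^*$ with $|\lambda|<1$. The Hopf surface $S=(\C^2\setminus\{0\})/\lambda^\Z$ has
$$
h(S)=1+y+x^2y+x^2y^2,\qquad\text{so}\qquad h(S)-h(S)^t=(y-x)(1-xy).
$$
\end{ex}

One surface of this type accounts for all failures of Hodge symmetry. This is known from the study of Hodge rings \cite{vD,St}, and we include the short proof.

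\begin{lem}\label{lem:decomposition}
We have $\cH_r=\cK_r+h(S)\,\cK_{r-2}$.
\end{lem}

\begin{proof}
For $P\in\cH_r$, the polynomial $P-P^t$ vanishes on $\{x=y\}$ and on $\{xy=1\}$. Hence $P-P^t=(y-x)(1-xy)Q$ with $Q\in\Z[x,y]$. The first factor $(y-x)(1-xy)$ is antisymmetric and lies in $\cH_2$, so $Q\in\cK_{r-2}$. Then $P-h(S)Q$ is symmetric.
\end{proof}

\subsection{Blow-ups}

If $\wt X$ is the blow-up of a compact complex manifold $X$ along a submanifold $Z$ of codimension $c$, then
\begin{equation}\label{eqn:blowup}
h(\wt X)=h(X)+\big(xy+\cdots+(xy)^{c-1}\big)\,h(Z),
\end{equation}
see \cite{RYY,St2}. The outer Hodge numbers are bimeromorphic invariants \cite{RYY}. We also use the K\"unneth formula $h(X\times X')=h(X)h(X')$.

An \emph{iterated blow-up} is a finite composition of blow-ups along compact submanifolds. If $Z\subsetneq D\subset X$ are submanifolds, the strict transform of $D$ in the blow-up of $X$ along $Z$ is the blow-up of $D$ along $Z$. So if $D$ is a smooth compact divisor in $X$, then any iterated blow-up of $D$ is a divisor in the iterated blow-up of $X$ with the same centers.

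\subsection{Finite quotients}

Let a finite group $G$ act on a complex manifold $Y$, freely outside a subset of codimension at least $2$. Let $\kappa:Y\to W=Y/G$ be the quotient, and $\rho:X\to W$ a resolution of singularities. Then
\begin{equation}\label{eqn:quotient}
\rho_*\Omega^p_X=(\kappa_*\Omega^p_Y)^G\quad (p\geq0),\qquad R^j\rho_*\cO_X=0\quad (j>0),
\end{equation}
by \cite[Section 1]{Ste} and \cite{Bu}. In particular $H^0(X,\Omega^p_X)=H^0(Y,\Omega^p_Y)^G$ and $H^q(X,\cO_X)=H^q(Y,\cO_Y)^G$.

\subsection{Abelian covers of the line}\label{ssec:covers}

Let $A$ be a finite abelian group. For a character $\chi$ of $A$, define $\langle\chi,g\rangle\in[0,1)$ by $\chi(g)=\exp(2\pi\sqrt{-1}\langle\chi,g\rangle)$. Set
$$
\cE(A)=\Big\{e=(e_g)\in\Z^{A\setminus\{1\}}\ \Big|\ \prod_g g^{e_g}=1\Big\},\qquad
e(\chi)=\sum_g e_g\langle\chi,g\rangle\in\Z.
$$
Suppose that $e\in\cE(A)$ has positive entries. By the Riemann existence theorem there is a connected $A$-cover $\pi:C\to\PP^1$ with $e_g$ branch points of monodromy $g$, for each $g\neq1$. Above such a point the stabilizer is generated by $g$, and there is a coordinate $s$ with $g^*s=\exp(2\pi\sqrt{-1}/r)s$, where $r$ is the order of $g$.

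Let $M_\chi\subset\pi_*\cO_C$ be the sheaf of functions $\varphi$ with $g^*\varphi=\chi(g)\varphi$ for all $g\in A$. At a branch point as above it is generated by $s^{r\langle\chi,g\rangle}$. Hence
\begin{equation}\label{eqn:eigensheaf}
M_\chi\cong\cO_{\PP^1}(-e(\chi)),
\end{equation}
see also \cite{Pa}. Notice that $e(\chi)\geq1$ when $\chi\neq1$.

\section{Twistor families and outer Hodge numbers}\label{sec:outer}

From now on $n\geq3$ is fixed, and all constants depend only on $n$. We let $\Lambda\subset\C$ be the ring of Eisenstein integers, and $E=\C/\Lambda$. The group $\mu_6$ of sixth roots of unity acts on $E$.

\subsection{The twistor family}

Let $\zeta$ be an affine coordinate on $\PP^1$. For $z=(z_1,z_2)\in\C^2$, the formulas
$$
w_1=z_1-\zeta\bar z_2,\qquad w_2=z_2+\zeta\bar z_1
$$
define a section of $\cO(1)\oplus\cO(1)$. Evaluation of these sections at any point of $\PP^1$ is an $\R$-linear isomorphism from $\C^2$ to the fiber. Dividing the total space by the sections with $z\in\Lambda^2$, we get the \emph{twistor family} $T\to\PP^1$ of two-dimensional complex tori. The coordinates $z_1,z_2$ trivialize it as a smooth fiber bundle, and its fiber at $\zeta=0$ is $E\times E$.

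\begin{ex}
Let $C$ be a compact curve and $\zeta:C\to\PP^1$ a non-constant map. The threefold $C\times_{\PP^1}T$ is one of the non-K\"ahler examples of \cite{Bl,At,So}. As for any smooth family of tori, its holomorphic Euler characteristic is zero. So these threefolds satisfy an extra relation, and we will need singular fibers to get rid of it.
\end{ex}

Set $k=n-1$ and $G=\mu_6^k$, with coordinate characters $\chi_1,\ldots,\chi_k$. For $J\subset\{1,\ldots,k\}$ we write
$$
\chi_J=\prod_{j\in J}\chi_j,\qquad \nu_J=\#(J\cap\{1,2\}),\qquad\text{and}\qquad \delta=\chi_1\chi_2.
$$
Let $z_3,\ldots,z_k$ be the coordinates on $E^{n-3}$, and put $w_j=z_j$ for $j\geq3$. The group $G$ acts holomorphically on $T\times E^{n-3}$ by
$$
g^*\zeta=\delta(g)\zeta,\qquad g^*w_j=\chi_j(g)w_j.
$$
In the smooth trivialization this reads $g^*z_j=\chi_j(g)z_j$, which shows that the action is well defined.

\subsection{Explicit construction}\label{ssec:construction}

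Set $\wt G=G\times\{\pm1\}$ and $\tau=(1,-1)$. Let $\psi$ be the non-trivial character of the second factor. Characters of $G$ are extended trivially on $\tau$. For $e\in\cE(\wt G)\otimes\R$ put $N(e)=\sum_{g\neq\tau}e_g$.

\begin{defi}
A pair $(e,d)\in\cE(\wt G)\times\Z$ is \emph{admissible} if
\begin{equation}\label{eqn:admissible}
e_g>0\ \text{ for all }g\neq 1,\qquad d>2N(e),\qquad e_\tau>4d.
\end{equation}
\end{defi}

The inequalities \eqref{eqn:admissible} define an open convex cone. It contains lattice points, since any vector whose entries are divisible by $6$ lies in $\cE(\wt G)$. For an admissible pair and any $J$ we have
\begin{equation}\label{eqn:range}
e(\chi_J)\leq N(e)<d/2,\qquad e(\chi_J\psi)\geq e_\tau/2>2d.
\end{equation}

We attach a manifold to each admissible pair $(e,d)$. Let $\pi:C\to\PP^1$ be a $\wt G$-cover with branch data $e$. Let $D\subset\PP^1$ be a set of $d$ points disjoint from the branch locus, and set $\Pi=\pi^*D$. By \eqref{eqn:eigensheaf} and \eqref{eqn:range}, the line bundle $M_\delta(D)$ has degree at least $N(e)$. So it has a section which vanishes simply at the branch points with monodromy $g\neq\tau$ and $\delta(g)=1$, and which does not vanish at the other branch points or on $D$.

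This section is a meromorphic function $\zeta:C\to\PP^1$ with polar divisor $\Pi$, satisfying $g^*\zeta=\delta(g)\zeta$. Define
$$
Y=(C\times_{\PP^1}T)\times E^{n-3},\qquad f:Y\to C,\qquad W=Y/G,
$$
where the fiber product is taken along $\zeta$. We divide by $G$ and not by $\wt G$, so $W$ is fibered over a double cover of the line.

Consider a point of $C$ above a branch point with monodromy $g\neq\tau$, of order $r$. There $\zeta=s^au(s^r)$ with $u(0)\neq0$, where $a\in\{1,\ldots,r\}$ is determined by $a\equiv r\langle\delta,g\rangle$ modulo $r$. Replacing $s$ by $s\,u(s^r)^{1/a}$, we may assume that $\zeta=s^a$. Thus the germ of $W$ along the corresponding fiber is the quotient by $\langle g\rangle\cap G$ of the pull-back of $T\times E^{n-3}$ under $s\mapsto s^a$. In particular \emph{this germ depends only on $g$}.

All other points of $C$ have trivial stabilizer in $G$. A non-trivial element of $G$ fixing a point of $C$ acts non-trivially on the fiber $E^{k}$ above it. Hence $G$ acts freely on $Y$ outside codimension $2$.

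For each $g$ we fix, once and for all, a resolution of the germ above which is an isomorphism outside the central fiber (see \cite{BM}). Gluing these, we obtain a resolution
$$
\rho:X(e,d)\to W.
$$
It is a compact complex manifold of dimension $n$. The choices of $\pi$, $D$ and $\zeta$ will play no role.

\begin{prop}\label{prop:formulas}
For $J\subset\{1,\ldots,k\}$ and $i\in\{0,1\}$, set $L_{J,i}=\cO_{\PP^1}(\nu_Jd-e(\chi_J\psi^i))$. Put
$$
\alpha_q=\sum_{\#J=q}\ \sum_{i=0,1}h^1(L_{J,i}),\qquad
\beta_q=\sum_{\#J=q}\ \sum_{i=0,1}h^0(L_{J,i}).
$$
Then $X=X(e,d)$ satisfies
$$
h^{q,0}(X)=\alpha_{q-1},\qquad h^{0,q}(X)=\alpha_{q-1}+\beta_q\qquad(1\leq q\leq n).
$$
Every holomorphic $1$-form on $X$ is pulled back from $C/G$. Moreover
$$
|h(X)|\leq c\,|(e,d)|
$$
for a constant $c$.
\end{prop}

\begin{proof}
The local system $R^1f_*\C$ is constant, with basis $dz_j,d\bar z_j$. The sub-bundle $f_*\Omega^1_{Y/C}$ of $R^1f_*\C\otimes\cO_C$ is spanned by the relative differentials
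$$
dw_1=dz_1-\zeta d\bar z_2,\qquad dw_2=dz_2+\zeta d\bar z_1,\qquad dw_j=dz_j\quad(j\geq3).
$$
The first two have poles along $\Pi$. The quotient bundle is $R^1f_*\cO_Y$, and in it $dz_1=\zeta d\bar z_2$ and $dz_2=-\zeta d\bar z_1$. Taking exterior powers, we get $G$-equivariant decompositions
\begin{equation}\label{eqn:directimages}
f_*\Omega^p_{Y/C}=\bigoplus_{\#J=p}\cO_C(-\nu_J\Pi)\,dw_J,\qquad
R^qf_*\cO_Y=\bigoplus_{\#J=q}\cO_C(\nu_J\Pi)\,d\bar z_J.
\end{equation}
Here $G$ acts on $dw_J$ through $\chi_J$, and on $d\bar z_J$ through $\chi_J^{-1}$.

The $G$-invariant part of $\pi_*\big(\cO_C(\nu_J\Pi)\,d\bar z_J\big)$ is
$$
M_{\chi_J}(\nu_JD)\oplus M_{\chi_J\psi}(\nu_JD)\cong L_{J,0}\oplus L_{J,1}.
$$
The Leray spectral sequence of $f$ degenerates because $C$ is a curve. Together with \eqref{eqn:quotient}, this gives the formula for $h^{0,q}$.

For $p\geq1$ consider the exact sequence
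\begin{equation}\label{eqn:relative}
0\to f^*K_C\otimes\Omega^{p-1}_{Y/C}\to\Omega^p_Y\to\Omega^p_{Y/C}\to0.
\end{equation}
By \eqref{eqn:directimages}, the global sections of the last term are spanned by the $dw_J$ with $\#J=p$ and $\nu_J=0$. Since $\chi_J\neq1$ for these $J$, there are no non-zero invariant sections. Therefore
$$
H^0(X,\Omega^p_X)=\bigoplus_{\#J=p-1}\big(H^0(C,K_C(-\nu_J\Pi))\,dw_J\big)^G.
$$
By Serre duality on $C$, the summand indexed by $J$ is dual to $H^1(\PP^1,L_{J,0}\oplus L_{J,1})$. This gives the formula for $h^{p,0}$, and for $p=1$ the claim on $1$-forms.

It remains to prove the bound. We have $\Omega^p_{Y/C}=f^*f_*\Omega^p_{Y/C}$. So by \eqref{eqn:directimages}, \eqref{eqn:relative} and the projection formula, $h^{p,q}(Y)$ is at most the sum of a bounded number of terms $h^l(C,K_C^i(j\Pi))$, with $i\in\{0,1\}$ and $|j|\leq2$. The genus of $C$ and the degree of $\Pi$ are $O(|(e,d)|)$, and hence so is $h^{p,q}(Y)$.

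Next, the Leray spectral sequence of $\rho$ and \eqref{eqn:quotient} give
$$
h^{p,q}(X)\leq h^{p,q}(Y)+\sum_{j>0}h^{q-j}(W,R^j\rho_*\Omega^p_X).
$$
For $j>0$ the sheaf $R^j\rho_*\Omega^p_X$ is coherent, and is supported on at most $2N(e)$ fibers of $W\to C/G$. Along each of them it is isomorphic to one of finitely many fixed models. So the last sum is $O(N(e))$.
\end{proof}

\begin{ex}
For $n=3$, Proposition \ref{prop:formulas} and \eqref{eqn:range} give
\begin{align*}
h^{1,0}&=e(\psi)-1,& h^{0,1}-h^{1,0}&=2d+2-e(\chi_1)-e(\chi_2),\\
h^{2,0}&=e(\chi_1\psi)+e(\chi_2\psi)-2d-2,& h^{0,2}-h^{2,0}&=2d+1-e(\chi_1\chi_2),\\
h^{3,0}&=e(\chi_1\chi_2\psi)-2d-1.
\end{align*}
These five numbers can be varied independently as soon as the $e(\chi)$ can.
\end{ex}

\subsection{Choosing the branch data}

Let $\cX$ be the set of non-trivial characters of the form $\chi_J\psi^i$, with $i\in\{0,1\}$.

\begin{lem}\label{lem:surjective}
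The homomorphism $\cE(\wt G)\to\Z^{\cX}$, $e\mapsto(e(\chi))_{\chi\in\cX}$, is surjective.
\end{lem}

\begin{proof}
We view the image $I$ as a group of functions on $\cX$. It suffices to show that $I$ contains both $2^k\Z^{\cX}$ and $3^{k-1}\Z^{\cX}$. Write $[g]$ for the basis vectors of $\Z^{\wt G\setminus\{1\}}$, and set $[1]=0$.

Restriction identifies $\cX$ with the set of non-trivial characters of $G_2=\mu_2^k\times\{\pm1\}$. For $g\in G_2$, the vector $2[g]$ lies in $\cE(\wt G)$ and gives the function $\chi\mapsto(1-\chi(g))/2$. For $\chi_0\in\cX$, the sum
$$
\sum_{g\in G_2}\chi_0(g)\,\frac{1-\chi(g)}2
$$
equals $-2^k$ if $\chi=\chi_0$, and $0$ otherwise. Hence $2^k\Z^{\cX}\subset I$.

Now identify $\mu_3^k$ with $\F_3^k$. A character $\chi=\chi_J\psi^i$ is determined by $i$ and by the indicator vector $v\in\F_3^k$ of $J$. For $g\in\mu_3^k$, the number $\langle\chi,g\rangle$ is $0$, $1/3$ or $2/3$ according to whether $v\cdot g$ is $0$, $1$ or $2$. Let $c_g(\chi)=1$ if $v\cdot g=2$, and $c_g(\chi)=0$ otherwise. The vectors
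$$
2[g]-[g^2],\qquad [g]+[\tau]-[g\tau],\qquad 2[\tau]
$$
lie in $\cE(\wt G)$, and give the functions $c_g$, $i\,c_g$ and $i$ respectively. For $v_0\neq0$ we have
$$
\sum_{v_0\cdot g=2}c_g-\sum_{v_0\cdot g=0}c_g=
\begin{cases}3^{k-1}&\text{if }v=v_0,\\ 0&\text{otherwise}.\end{cases}
$$
Indeed, both sums equal $3^{k-2}$ if $v$ and $v_0$ are linearly independent, and both vanish if $v=0$ or $v=-v_0$.

So $I$ contains $3^{k-1}$ times the indicator functions of the sets $\{v=v_0\}$ and $\{v=v_0,\ i=1\}$, for all $v_0\neq0$. Using the function $i$, the same holds for $\{v=0,\ i=1\}$. Hence $3^{k-1}\Z^{\cX}\subset I$.
\end{proof}

\begin{rmk}
This lemma is the reason for working with $\mu_6$. Monodromies of order $2$ reach all values up to a power of $2$, and the elements of order $3$ remove that defect.
\end{rmk}

The next definition describes the open sets on which we will perform surgeries.

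\begin{defi}
Let $B\subset\C^{n-1}$ be the unit ball. An \emph{elliptic tube} in a compact complex $n$-fold $X$ is an open subset $U\cong E\times B$, such that every holomorphic $1$-form on $X$ restricts to zero on the curves $E\times\{b\}$.
\end{defi}

An elliptic tube contains any finite number of disjoint elliptic tubes. For $n\geq4$ the manifold $X(e,d)$ contains one. Indeed, $Y$ has a factor $E$, the map $X(e,d)\to C/G$ is locally isomorphic to $f$ away from the branch points, and all holomorphic $1$-forms come from $C/G$.

\begin{prop}\label{prop:outer}
There exist $o_0\in\Z^{2n-1}$ and constants $\varepsilon\in(0,1)$, $t_0$ and $c_0$ with the following property. Let $t\geq t_0$ be an integer, and let $o\in\Z^{2n-1}$ satisfy $|o-to_0|\leq\varepsilon t$. Then there is a compact complex $n$-fold $X$ with
$$
\out(X)=o,\qquad |h(X)|\leq c_0t,
$$
which contains an elliptic tube if $n\geq4$.
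\end{prop}

\begin{proof}
For admissible $(e,d)$, the inequalities \eqref{eqn:range} show that $L_{J,0}$ has positive degree when $\nu_J\geq1$. The bundle $L_{\emptyset,0}$ is trivial, and all other $L_{J,i}$ have negative degree. Therefore, up to additive constants,
\begin{align*}
\alpha_q&=\sum_{\#J=q}\big(e(\chi_J\psi)-\nu_Jd\big)+\sum_{\#J=q,\ \nu_J=0}e(\chi_J)&&(0\leq q\leq n-1),\\
\beta_q&=\sum_{\#J=q,\ \nu_J\geq1}\big(\nu_Jd-e(\chi_J)\big)&&(1\leq q\leq n-1).
\end{align*}
Take $J=\{1,\ldots,q\}$. Then $e(\chi_J\psi)$ occurs only in $\alpha_q$, and for $q\geq1$ the number $e(\chi_J)$ occurs only in $\beta_q$. Their coefficients are $\pm1$. By Lemma \ref{lem:surjective}, the right hand sides define a surjection $\cE(\wt G)\times\Z\to\Z^{2n-1}$.

By Proposition \ref{prop:formulas}, the vector $\out(X(e,d))$ is obtained from $(\alpha_0,\ldots,\alpha_{n-1},\beta_1,\ldots,\beta_{n-1})$ by an automorphism of $\Z^{2n-1}$. Hence
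$$
\out(X(e,d))=b+\phi(e,d),
$$
where $b$ is a constant vector and $\phi:\cE(\wt G)\times\Z\to\Z^{2n-1}$ is linear and onto.

Choose a linear section $\sigma$ of $\phi$ and an admissible pair $p_0$, and set $o_0=\phi(p_0)$. Given $o$ and $t$, put
$$
(e,d)=tp_0+\sigma(o-b-to_0).
$$
The cone \eqref{eqn:admissible} is open, so this pair is admissible for $\varepsilon$ small and $t_0$ large. Its norm is $O(t)$. The manifold $X(e,d)$ has the required properties.
\end{proof}

\section{Hopf surgeries and inner Hodge numbers}\label{sec:inner}

\subsection{The surgery}

In this subsection $n\geq4$. Write $E=\C^*/\lambda^\Z$ with $|\lambda|<1$. Let $\wt B\to B$ be the blow-up of the origin, with exceptional divisor $\Delta\cong\PP^{n-2}$. Remove the zero section from the line bundle $\cO_{\wt B}(\Delta)$ and divide by $\lambda^\Z$. This gives a principal $E$-bundle
$$
U'\to\wt B.
$$
Its restriction to a line in $\Delta$ is the Hopf surface $S$. Outside $\Delta$, the canonical section of $\cO_{\wt B}(\Delta)$ identifies it with $U^*=E\times(B\setminus\{0\})$.

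\begin{defi}
Let $U\subset X$ be an elliptic tube, and set $X^*=X\setminus(E\times\{0\})$. The \emph{Hopf surgery} of $X$ in $U$ is the compact complex manifold $X'$ obtained by gluing $X^*$ and $U'$ along $U^*$.
\end{defi}

This is a logarithmic transformation in the spirit of Kodaira (see \cite[Section V.13]{BHPV}), performed along an exceptional divisor. It is not a bimeromorphic operation, so the following statement needs a proof.

\begin{prop}\label{prop:surgery}
We have $\out(X')=\out(X)$, and $|h(X')-h(X)|$ is bounded by a constant independent of $X$. Any elliptic tube of $X$ disjoint from $U$ is an elliptic tube of $X'$.
\end{prop}

\begin{proof}
By Hartogs' theorem, a holomorphic form on $X'$ restricts to $X^*$ and extends to $X$. This proves the last assertion.

Conversely, let $\omega$ be a holomorphic $p$-form on $X$, with $p\geq1$. On $U$ write
$$
\omega=\eta+\frac{dt}t\wedge\theta,
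$$
where $t$ is the coordinate on $\C^*$ and $\eta,\theta$ are holomorphic forms on $B$. If $p=1$, then $\theta=0$ by the definition of a tube. In a chart of $\wt B$ the coordinates of $B$ are $s,sv_2,\ldots,sv_{n-1}$, and $t'=st$ is a fiber coordinate on $U'$. We have $dt/t=dt'/t'-ds/s$. If $p\geq2$, then $ds\wedge\theta$ is divisible by $s$. In both cases $\omega$ extends to $X'$. Thus $h^{p,0}(X')=h^{p,0}(X)$.

For the other numbers, fix $p$ and write $H^q(\cdot)$ for cohomology with coefficients in $\Omega^p$. Consider the restrictions
$$
r_q:H^q(U)\to H^q(U^*),\qquad r'_q:H^q(U')\to H^q(U^*).
$$
Let $\mathcal F_q$ and $\mathcal F'_q$ be the $q$-th direct images of $\Omega^p$ under the proper maps $U\to B$ and $U'\to B$. They are coherent, and agree outside the origin. Since $B$ is Stein, their spaces of sections are $H^q(U)$ and $H^q(U')$.

The sheaves $\mathcal F_0,\mathcal F_1$ are free, and $\mathcal F_q=0$ for $q\geq2$. As $\dim B\geq3$, we have $H^0(B\setminus\{0\},\cO)=\cO(B)$ and $H^1(B\setminus\{0\},\cO)=0$. So $r_0$ and $r_1$ are isomorphisms. For $q\leq1$ the map $r_q^{-1}r'_q$ is induced by a morphism $\mathcal F'_q\to\mathcal F_q$ which is an isomorphism outside the origin. We conclude that:
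\begin{enumerate}[(i)]
\item for $q\leq1$, the map $r'_q$ has finite-dimensional kernel and cokernel;
\item for $q\geq2$, we have $H^q(U)=0$ and $H^q(U')$ is finite-dimensional.
\end{enumerate}
These dimensions do not depend on $X$.

When $p=0$ they all vanish. Indeed, both direct images of $\cO_{U'}$ on $\wt B$ are trivial line bundles, and $\cO_{\wt B}$ has no higher direct images on $B$. So $\mathcal F'_0\cong\mathcal F'_1\cong\cO_B$, and $\mathcal F'_q=0$ for $q\geq2$. A morphism of line bundles on $B$ which is invertible outside the origin is invertible.

Finally, consider the Mayer--Vietoris maps
$$
\varphi_q:H^q(X^*)\oplus H^q(U)\to H^q(U^*),\qquad
\varphi'_q:H^q(X^*)\oplus H^q(U')\to H^q(U^*).
$$
We have $h^{p,q}(X)=\dim\ker\varphi_q+\dim\coker\varphi_{q-1}$, and similarly for $X'$. For $q\leq1$ the map $\varphi_q$ is onto with kernel isomorphic to $H^q(X^*)$, while for $\varphi'_q$ there is an exact sequence
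$$
0\to\ker r'_q\to\ker\varphi'_q\to H^q(X^*)\to\coker r'_q\to\coker\varphi'_q\to0.
$$
For $q\geq2$, the map $\varphi'_q$ extends $\varphi_q$ to a space of dimension larger by $\dim H^q(U')$. So $|h^{p,q}(X')-h^{p,q}(X)|$ is bounded in terms of the dimensions in (i) and (ii), and it is zero for $p=0$.
\end{proof}

\begin{lem}\label{lem:hopfdivisor}
Some iterated blow-up of $U'$ contains a divisor isomorphic to $S\times\PP^{n-3}$.
\end{lem}

\begin{proof}
Let $\ell\subset\Delta$ be a line. Its normal bundle in $\wt B$ is an extension
$$
0\to\cO(a)^{\oplus(n-3)}\to N_\ell\to\cO(b)\to0,
$$
where the sub-bundle is the normal bundle in $\Delta$ and $(a,b)=(1,-1)$. We keep the same names for strict transforms.

Blow up a point of $\ell$. This lowers both $a$ and $b$ by $1$. The new exceptional divisor is a projective space, which meets $\Delta$ in a hyperplane and $\ell$ in a point of that hyperplane. Blow up a line through this point which is not contained in the hyperplane. This line meets $\Delta$ transversally at that point only. So $\Delta$ is blown up at a point of $\ell$, and its strict transform equals its total transform. Hence $a$ drops by $1$ and $b$ is unchanged.

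Repeating both blow-ups at a second point of $\ell$, we reach $(a,b)=(-3,-3)$. The extension then splits, so the blow-up of $\ell$ has exceptional divisor $\ell\times\PP^{n-3}$. It maps to $\wt B$ through the first projection.

Now pull back $U'\to\wt B$ under these five blow-ups. The result is an iterated blow-up of $U'$, and the preimage of the last exceptional divisor is $S\times\PP^{n-3}$.
\end{proof}

\subsection{Blow-ups in codimension two}

The use of centers inside exceptional divisors, and of repeated blow-ups of the same center, follows \cite{PS,vDP}. We need the following integral form of it.

\begin{lem}\label{lem:divisors}
For $r\geq0$, the group $\cK_r$ is generated by the polynomials $h(Z)$, where $Z$ is a smooth divisor in an iterated blow-up of $\PP^{r+1}$.
\end{lem}

\begin{proof}
Let $\cK'_r\subset\cK_r$ be the subgroup they generate. The map $P\mapsto P(x,0)$ sends $\cK_r$ to the polynomials of degree at most $r$, with kernel $xy\,\cK_{r-2}$.

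For $0\leq j\leq r$, the variety $E^j\times\PP^{r-j}$ is birational to a hypersurface in $\PP^{r+1}$. An embedded resolution gives a divisor $Z$ as in the statement with $h(Z)(x,0)=(1+x)^j$. These polynomials form a basis, so $\cK_r=\cK'_r+xy\,\cK_{r-2}$. This settles $r\leq1$. By induction it remains to show that $xy\,\cK'_{r-2}\subset\cK'_r$ for $r\geq2$.

Let $Z$ be a smooth divisor in an iterated blow-up $Q$ of $\PP^{r-1}$. Blow up a point on a hyperplane of $\PP^{r+1}$. The strict transform of the hyperplane contains $\PP^{r-1}$ as a divisor. After blowing up the centers defining $Q$, it becomes a smooth divisor $A$ in an iterated blow-up of $\PP^{r+1}$, and $Q$ is a divisor in $A$. Blowing up $Z$ as well, we get another such divisor $A'$, namely the blow-up of $A$ along $Z$. By \eqref{eqn:blowup} we have $xy\,h(Z)=h(A')-h(A)\in\cK'_r$.
\end{proof}

\begin{prop}\label{prop:inner}
There exist generators $u_1,\ldots,u_l$ of the group $xy\,\cH_{n-2}$ and a constant $c_1$ with the following property. Let $X$ be a compact complex $n$-fold, containing an elliptic tube if $n\geq4$. Then there is a compact complex $n$-fold $X^+$ such that:
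\begin{enumerate}[(a)]
\item $\out(X^+)=\out(X)$ and $|h(X^+)-h(X)|\leq c_1$;
\item for all integers $m_1,\ldots,m_l\geq0$, some iterated blow-up of $X^+$ has Hodge polynomial $h(X^+)+\sum m_ju_j$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:decomposition} and \ref{lem:divisors}, we can choose finitely many generators of the form
$$
u_j=xy\,h(F_j)\,h(Z_j).
$$
Here $F_j$ is a point or the surface $S$, and $Z_j$ is a smooth divisor in an iterated blow-up $Q_j$ of $\PP^{n-1-\dim F_j}$. The case $F_j=S$ occurs only for $n\geq4$.

For each $j$ with $F_j$ a point, blow up a point of $X$. For each $j$ with $F_j=S$, perform a Hopf surgery followed by the blow-ups of Lemma \ref{lem:hopfdivisor}. We do this in pairwise disjoint open sets, and obtain disjoint divisors $F_j\times\PP^{n-1-\dim F_j}$. Then blow up the products of $F_j$ with the centers defining $Q_j$.

The resulting manifold $X^+$ contains disjoint divisors $F_j\times Q_j$. The number of operations and the centers do not depend on $X$. So (a) follows from Proposition \ref{prop:surgery} and \eqref{eqn:blowup}.

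The submanifold $F_j\times Z_j$ has codimension $2$ in $X^+$, so blowing it up adds $u_j$ to the Hodge polynomial. It is a divisor in $F_j\times Q_j$, hence the strict transform of $F_j\times Q_j$ is again isomorphic to $F_j\times Q_j$. We can therefore repeat this blow-up $m_j$ times, independently for each $j$. This proves (b).
\end{proof}

\section{Geography of compact complex manifolds}\label{sec:geography}

We now combine the two constructions. The point is that the inner Hodge numbers of the manifolds of Section \ref{sec:outer} grow at most linearly, so they can be absorbed by blow-ups.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
We keep the notation of Propositions \ref{prop:outer} and \ref{prop:inner}, and assume $t_0\geq1$. Choose $v_0\in V_n$ with $\out(v_0)=o_0$. Since the $u_j$ generate $xy\,\cH_{n-2}$, there is a constant $c_2$ such that every element $w$ of this group can be written as $\sum m_ju_j$ with integers $|m_j|\leq c_2|w|$. Fix an integer
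$$
a\geq c_2\big(|v_0|+c_0+c_1+2\big),\qquad\text{and set}\qquad v=v_0+a\sum_ju_j.
$$
We may assume $v\neq0$, by increasing $a$ if necessary.

Let $t\geq t_0$ be an integer, and let $P\in V_n$ satisfy $|P-tv|\leq\varepsilon t$. We claim that $\wt P=1+P+(xy)^n$ is the Hodge polynomial of a compact complex $n$-fold.

Since $\out(v)=o_0$, Proposition \ref{prop:outer} gives a manifold $X$ with $\out(X)=\out(P)$ and $|h(X)|\leq c_0t$. Let $X^+$ be given by Proposition \ref{prop:inner}. Then
$$
w=\wt P-h(X^+)-ta\sum_ju_j
$$
lies in $xy\,\cH_{n-2}$, and
$$
|w|\leq1+\varepsilon t+t|v_0|+c_0t+c_1\leq t\big(|v_0|+c_0+c_1+2\big).
$$
Hence $w=\sum m_ju_j$ with $|m_j|\leq ta$. It follows that
$$
\wt P=h(X^+)+\sum_j(ta+m_j)u_j
$$
with non-negative coefficients, and Proposition \ref{prop:inner}(b) proves the claim.

Let $\mathcal C$ be the cone of all $sv'$ with $s>0$ and $|v'-v|<\varepsilon/2$. It is open and convex. If $P=sv'$ is a lattice point and $t=\lceil s\rceil$, then $|P-tv|\leq\varepsilon t/2+|v|$. So the claim applies to $P$ once $s$ is large enough, and this leaves out only finitely many lattice points.
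\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
A non-empty open cone contains arbitrarily large balls. So by Theorem \ref{thm:cone}, the set of $P\in V_n$ for which $1+P+(xy)^n$ is realized contains lattice cubes of arbitrarily large side. Such a set meets every class modulo $mV_n$, which gives (a). It is also Zariski dense in $V_n\otimes\C$. Since the equations \eqref{eqn:serre} are affine linear, this gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bim}]
The outer Hodge numbers are bimeromorphic invariants, which proves one implication.

Conversely, let $\Phi$ be a polynomial function on the affine space defined by \eqref{eqn:serre}, and assume that $\Phi(h(X))$ is a bimeromorphic invariant. Let $o$ be a vector as in Proposition \ref{prop:outer}. By Proposition \ref{prop:inner}, there is a manifold $X^+$ with $\out(X^+)=o$ such that $\Phi$ is constant on
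$$
h(X^+)+\sum_j\Z_{\geq0}\,u_j.
$$
This set is Zariski dense in the fiber of $\out$ over $o$, so $\Phi$ is constant on that fiber. The vectors $o$ in question are Zariski dense in $\C^{2n-1}$. Hence the derivatives of $\Phi$ in the directions $u_j$ vanish identically, and $\Phi$ factors through $\out$.
\end{proof}

\end{document}
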